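\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\ol}{\overline}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\pure}{\mathrm{pure}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title[Powers of the tautological class]{Powers of the tautological class on strata of differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

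\begin{abstract}
Let $\Cc$ be a non-hyperelliptic component of a stratum of projectivized holomorphic Abelian differentials in genus $g$, and let $\eta$ be the first Chern class of its tautological line bundle. We prove that $\eta^j\neq 0$ in the rational cohomology of $\Cc$ whenever $g\geq 10j+12$. Since $\eta^{g-1}=0$, the top degree of the tautological ring of $\Cc$ grows linearly with the genus, uniformly in the orders of the zeros. This solves a problem of Chen and Yu up to a constant factor. A linear bound was known for strata with many simple zeros, while for a single zero only the case $j=1$ was known. We also show that the tautological ring of any stratum of meromorphic $k$-differentials agrees with a polynomial ring in the same range of degrees.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Tautological classes on moduli spaces of flat surfaces}
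Let $k\geq 1$ and $g\geq 2$. By a {\em signature} in genus $g$ we mean a vector $\mu=(m_1,\dots,m_N)\in\Z^N$ whose entries add up to $k(2g-2)$. When $k=1$ we exclude the vectors whose only negative entry is a single $-1$, since they are forbidden by the residue theorem. The projectivized stratum of $k$-differentials with signature $\mu$ is
\[
\Pc^k_g(\mu):=\Big\{(X,p_1,\dots,p_N)\in\Mc_{g,N}\ :\ \omega_X^{\otimes k}\simeq\Oc_X\big(\textstyle\sum_i m_ip_i\big)\Big\}.
\]
Its points are flat surfaces with prescribed singularities, considered up to rotation and scaling. When $k=1$ and all the $m_i$ are positive, we call it a {\em holomorphic Abelian stratum}. All cohomology and Chow groups in this paper have rational coefficients.

The $k$-differentials with divisor $\sum_i m_ip_i$ span the fibers of the tautological line bundle $\Lc$ on $\Pc^k_g(\mu)$. Its first Chern class $\eta$ is related to the cotangent line classes by
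\begin{equation}\label{eq:eta:psi}
\eta=(m_i+k)\psi_i,\qquad i=1,\dots,N.
\end{equation}
We therefore introduce the graded ring
\[
R(\mu):=\Q[\eta,\psi_1,\dots,\psi_N]\big/\big(\eta-(m_i+k)\psi_i,\ i=1,\dots,N\big),
\]
whose generators have degree one. If no $m_i$ equals $-k$, then $R(\mu)=\Q[\eta]$. Otherwise $\eta=0$, and $R(\mu)$ is the polynomial ring on those $\psi_i$ for which $m_i=-k$. Chen \cite{Ch19} proved that the tautological ring of $\Pc^k_g(\mu)$, which is generated by $\eta$ and the $\psi$ and $\kappa$ classes, is a quotient of $R(\mu)$.

For a holomorphic Abelian stratum, describing the tautological ring thus amounts to deciding which powers of $\eta$ are non-zero. This is the first question in \cite[Problem 6.1]{CY26}, where Chen and Yu also ask for a description of the tautological ring in the case of $k$-differentials. On holomorphic Abelian strata one always has $\eta^{g-1}=0$, and $\eta=0$ on the hyperelliptic components (see Lemma~\ref{lm:vanishing}). The vanishing of $\eta$ itself is tied to the nonvarying phenomenon for sums of Lyapunov exponents discovered by Chen and M\"oller \cite{CM12}. We refer to \cite{CY26} for this connection, and to \cite{NV26} for the recent classification of the varying strata.

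Higher powers have been studied for strata with many simple zeros. Chen and Larson \cite{CL26} showed that if there are more than $4g/3$ simple zeros, then there is no relation in degree at most $g/3$. They conjectured that, with few exceptions, a relation appears in degree $\lfloor g/3\rfloor+1$. In a range of degrees that grows with the number of simple zeros, the whole cohomology stabilizes \cite{CL26,To26}. For non-hyperelliptic differentials with a single zero, it is shown in \cite{CL26} that $\eta\neq0$ in large genus. To our knowledge, it was not known whether $\eta^2\neq0$ on any stratum with a single zero.

\subsection{Statements of the main results}
Our first result gives a linear range of non-vanishing with no assumption on the zeros.

\begin{Theorem}\label{th:abelian}
Let $j\geq1$ and $g\geq 10j+12$. Let $\Cc$ be a non-hyperelliptic connected component of a holomorphic Abelian stratum in genus $g$. Then $\eta^j\neq0$ in $H^{2j}(\Cc)$, and hence in $\mathrm{CH}^j(\Cc)$.
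\end{Theorem}

In other words, the largest integer $t(\Cc)$ such that $\eta^{t(\Cc)}\neq 0$ satisfies
\begin{equation}\label{eq:two:sided}
\Big\lfloor\frac{g-12}{10}\Big\rfloor\ \leq\ t(\Cc)\ \leq\ g-2 .
\end{equation}
In particular, for each $j\geq 1$ the components on which $\eta^j$ vanishes are the hyperelliptic ones and finitely many others.

\medskip

We now turn to arbitrary signatures. Let us say that a connected component $\Cc$ of $\Pc^k_g(\mu)$ is {\em $j$-free} if the natural map $R(\mu)\to H^{2*}(\Cc)$ is injective in degrees at most $j$. A $k$-differential is {\em primitive} if it is not a power of a differential of smaller order.

\begin{Theorem}\label{th:general}
Let $k\geq1$, $j\geq1$ and $g\geq10j+12$. For every signature $\mu$, the stratum $\Pc^k_g(\mu)$ has a $j$-free component consisting of primitive differentials. Consequently, the tautological ring of $\Pc^k_g(\mu)$ is isomorphic to $R(\mu)$ in degrees at most $j$, both in cohomology and in the Chow ring.
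\end{Theorem}

Chen and M\"oller proved the nonvarying property in low genus by finding divisors of moduli spaces of curves which miss a given stratum. As an application of Theorem~\ref{th:abelian}, we show that the opposite happens in large genus.

\begin{Corollary}\label{cor:divisors}
Let $j$, $g$ and $\Cc$ be as in Theorem~\ref{th:abelian}.
\begin{itemize}
\item[(a)] Any $j$ non-zero effective divisors of $\Mc_g$ have a common point in the image of $\Cc$.
\item[(b)] The orbifold fundamental group of $\Cc$ has non-zero rational cohomology in each of the degrees $2,4,\dots,2j$.
\end{itemize}
\end{Corollary}

The idea of the proof is to detect $\eta^j$ near a single boundary divisor. Even when $\mu$ has only one entry, its differentials degenerate to a pair consisting of a differential with many simple zeros and a differential with many poles of the same order. The two corresponding strata are, up to finite covers and subsets of large codimension, complements of discriminants in projective bundles. This allows us to show that their tautological classes $x$ and $y$ have many non-zero powers. The normal bundle of the boundary divisor has class proportional to $x-y$. If $\eta^j$ vanished, $y^j$ would be divisible by $x-y$ on the product of the two strata, which the K\"unneth formula rules out.

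\begin{Remark}\label{rk:intro}\hfill
\begin{itemize}
\item[$\bullet$] We determine the order of growth of $t(\Cc)$, but not its exact value. We do not expect the constant $1/10$ to be optimal. For strata with more than $4g/3$ simple zeros, the range of \cite{CL26} is better than ours.
\item[$\bullet$] The computation of the relations coming from the discriminant in \textsection\ref{sec:blocks} follows the approach of Chen and Larson \cite{CL26} for simple zeros. We need it for poles as well, which requires passing to a moduli space of roots and back by a trace argument. We give a proof covering both cases.
\end{itemize}
\end{Remark}

\subsection{Organization}
In \textsection\ref{sec:prelim} we collect the facts we need about strata and about the cohomology of moduli spaces of curves. In \textsection\ref{sec:blocks} we treat signatures in which one order is repeated many times. In \textsection\ref{sec:boundary} we describe a boundary divisor and study the restriction of the tautological classes to it. Theorem~\ref{th:general}, Theorem~\ref{th:abelian} and Corollary~\ref{cor:divisors} are proved in \textsection\ref{sec:proofs}.

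\section{Strata and cohomology of moduli spaces of curves}\label{sec:prelim}
The material in this section is standard.

\subsection{Dimension and tautological classes}
By \cite[Th.~1.1]{BCGGM19}, $\Pc^k_g(\mu)$ is a smooth orbifold, each component of which has dimension $2g-3+N$ or $2g-2+N$. We will use the following consequence.

\begin{Lemma}\label{lm:dim}
Let $h\geq2$, and let $\ell,c_1,\dots,c_s$ be integers which are not all zero. The locus in $\Mc_{h,s}$ where $\Oc_X(\sum_i c_ip_i)\simeq\omega_X^{\otimes\ell}$ has dimension at most $2h-2+s$.
\end{Lemma}
\begin{proof}
If $\ell\neq0$, this locus is empty or is a stratum of $|\ell|$-differentials. If $\ell=0$, let $s'$ be the number of non-zero $c_i$. A function with divisor $\sum_i c_ip_i$ has at most $2h-2+s'$ critical values in $\C^*$. These values determine $X$ and the $s'$ points up to finitely many choices. The remaining points contribute $s-s'$ parameters.
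\end{proof}

Let $\pi$ be the universal curve over $\Pc^k_g(\mu)$, and $\sigma_1,\dots,\sigma_N$ its sections. We use the same letters for the images of the sections and for their classes. The tautological line bundle is characterized by
\begin{equation}\label{eq:taut}
\pi^*\Lc\simeq\omega_\pi^{\otimes k}\big(-\textstyle\sum_i m_i\sigma_i\big).
\end{equation}
Restricting \eqref{eq:taut} to $\sigma_i$ gives \eqref{eq:eta:psi}.

\begin{Lemma}\label{lm:vanishing}
On a holomorphic Abelian stratum, the pullback of the class $\kappa_1$ of $\Mc_g$ is a positive multiple of $\eta$. We have $\eta^{g-1}=0$, and $\eta=0$ on the hyperelliptic components.
\end{Lemma}
\begin{proof}
By \eqref{eq:taut} and \eqref{eq:eta:psi}, the pullback of $\kappa_1$ is
\[
\pi_*\Big(\big(\eta+\sum_i m_i\sigma_i\big)^2\Big)=\sum_i\big(2m_i\eta-m_i^2\psi_i\big)=\sum_i\frac{m_i(m_i+2)}{m_i+1}\,\eta .
\]
By Looijenga's theorem \cite{Lo95}, $\kappa_1^{g-1}=0$ on $\Mc_g$. The coarse space of the hyperelliptic locus is a finite quotient of $\Mc_{0,2g+2}$, so its rational Picard group is trivial.
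\end{proof}

\subsection{Stable cohomology}
Let $\pi:\Xc_{h,r}\to\Mc_{h,r}$ be the universal curve. Define
\[
w:=c_1\big(\omega_\pi(\sigma_1+\dots+\sigma_r)\big),\qquad \kappa_t:=\pi_*(w^{t+1}),
\]
so that $\kappa_0=2h-2+r$. We have
\begin{equation}\label{eq:sections}
w\sigma_i=0,\qquad \sigma_i^2=-\psi_i\sigma_i,\qquad \sigma_i\sigma_{i'}=0\quad (i\neq i').
\end{equation}
Let $\Lambda:=\Q[\kappa_1,\kappa_2,\dots,\psi_1,\dots,\psi_r]$ be the polynomial ring on these symbols. The following statement combines the theorem of Madsen and Weiss \cite{MW07}, its extension to pointed curves by Looijenga \cite{Lo96}, and Harer stability in the range given in \cite{Wa13}.

\begin{Theorem}[\cite{MW07,Lo96,Wa13}]\label{th:stable}
The map $\Lambda\to H^*(\Mc_{h,r})$ is an isomorphism in cohomological degrees at most $(2h-2)/3$.
\end{Theorem}

The complement of the sections in $\Xc_{h,r}$ is $\Mc_{h,r+1}$. By Theorem~\ref{th:stable} and the Gysin sequence, in the same range of degrees $H^*(\Xc_{h,r})$ is spanned over $\Lambda$ by the classes $\sigma_i$ and $w^t$, $t\geq0$.

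\subsection{Pure cohomology}
For a smooth variety $Y$, let $H^i_\pure(Y):=W_iH^i(Y)$ be the lowest weight part of its cohomology. It is the image of $H^i(\ol Y)$ for any smooth compactification $\ol Y$. Chern classes are pure, and purity is preserved by products, pullbacks and proper push-forwards. The restriction to an open subvariety is surjective on pure cohomology.

\begin{Lemma}\label{lm:pure}
Let $\varphi:T\to Y$ be a proper morphism of smooth quasi-projective varieties, where all the components of $T$ have dimension $\dim Y-1$. If a class in $H^i_\pure(Y)$ vanishes on $Y\setminus\varphi(T)$, then it belongs to $\varphi_*H^{i-2}_\pure(T)$.
\end{Lemma}
\begin{proof}
For $Y$ projective this is \cite[Cor.~8.2.8]{De74}. In general, extend $\varphi$ to smooth projective compactifications $\ol T\to\ol Y$ such that $\ol Y\setminus Y$ is a simple normal crossing divisor. Lift the class to $\ol Y$. By the projective case, the lift is a sum of push-forwards from $\ol T$ and from the components of $\ol Y\setminus Y$. Since $\varphi$ is proper, the preimage of $Y$ in $\ol T$ is $T$. We conclude by restricting to $Y$.
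\end{proof}

\section{Strata with many points of the same order}\label{sec:blocks}
Throughout this section, $m\notin\{0,-k\}$ is an integer prime to $k$, and
\[
\nu=(b_1,\dots,b_r,\underbrace{m,\dots,m}_{n}),\qquad r\geq1,
\]
is a signature of $k$-differentials in genus $h$. We allow $m$ to be negative. Set $a_i:=b_i+k$. Since $m\neq-k$, the ring $R(\nu)$ is the quotient of $\Q[\eta,\psi_1,\dots,\psi_r]$ by the elements $a_i\psi_i-\eta$. Our goal is to prove

\begin{Proposition}\label{prop:block}
Let $j\geq1$. If $h\geq3j+1$ and $n\geq h+j+3$, then $\Pc^k_h(\nu)$ has a $j$-free component.
\end{Proposition}

We assume these inequalities until the end of the section.

\subsection{A projective bundle over a space of roots}
Consider the moduli space of $r$-pointed curves of genus $h$ with a level three structure. In its relative Picard scheme, the solutions $A$ of
\[
A^{\otimes m}\simeq\omega_X^{\otimes k}\big(-\textstyle\sum_i b_ip_i\big)
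\]
form a finite \'etale cover. Let $S$ be a connected component of this cover. It is a smooth quasi-projective variety of dimension $3h-3+r$, finite and \'etale over $\Mc_{h,r}$. The universal curve $\pi:\Xc\to S$ has a section. Hence there are line bundles $A$ on $\Xc$ and $B$ on $S$ such that
\begin{equation}\label{eq:root}
A^{\otimes m}\simeq\omega_\pi^{\otimes k}\big(-\textstyle\sum_i b_i\sigma_i\big)\otimes\pi^*B .
\end{equation}
The degree of $A$ on the fibers is $n$.

Set $\epsilon:=1$ if $m=k=1$ and all the $b_i$ are non-negative, and $\epsilon:=0$ otherwise. By Serre duality, $h^1(X,A)\geq\epsilon$ on every fiber $X$. We call a point of $S$ {\em bad} if $h^1(X,A(-Z))>\epsilon$ for some divisor $Z$ of the form $Z=p_i$, or $Z=2z$ with $z\in X\setminus\{p_1,\dots,p_r\}$.

\begin{Lemma}\label{lm:bad}
The closure of the set of bad points has codimension at least $j+1$ in $S$.
\end{Lemma}
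\begin{proof}
At a bad point there is an effective divisor $Y$ in the linear system of $\omega_X\otimes A^{-1}(Z)$. It has degree at most $2h-n$, and by \eqref{eq:root} it satisfies
\begin{equation}\label{eq:bad}
\Oc_X\big(mY-mZ-\textstyle\sum_i b_ip_i\big)\simeq\omega_X^{\otimes(m-k)} .
\end{equation}
We claim that $Y$ can be chosen so that \eqref{eq:bad} is a non-trivial relation. This is clear if $m\neq k$. If $m=k$, then $m=k=1$, and we need $Y\neq Z+\sum_i b_ip_i$. When $\epsilon=1$, the linear system has positive dimension, so such a $Y$ exists. When $\epsilon=0$, some $b_i$ is negative. The divisor $Z+\sum_i b_ip_i$ could then be effective only if the unique negative entry of $\nu$ were $-1$, which is excluded. This proves the claim.

The relation \eqref{eq:bad} involves at most $r+1+(2h-n)$ distinct points, including all the $p_i$, and there are finitely many possibilities for its coefficients. By Lemma~\ref{lm:dim}, the constructible set of bad points has dimension at most $4h-1+r-n$. Its codimension is thus at least $n-h-2\geq j+1$.
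\end{proof}

Let $S^\circ$ be the complement of this closure. Over $S^\circ$ we have $h^1(X,A)=h^1(X,A(-Z))=\epsilon$ for all $Z$ as above. Therefore $V:=\pi_*A$ is a vector bundle on $S^\circ$ with fibers $H^0(X,A)$, its rank is $n-h+1+\epsilon>j$, and the restriction maps
\begin{equation}\label{eq:eval}
H^0(X,A)\to H^0(Z,A_{|Z})
\end{equation}
are surjective.

Let $\Pb\to S^\circ$ be the bundle of lines in $V$. Let $Q\subset\Pb$ be the open set of sections $[s]$ which have simple zeros and do not vanish at any $p_i$. The surjectivity of \eqref{eq:eval} and a dimension count show that $Q$ is non-empty, and $Q$ is connected because $\Pb$ is irreducible. Numbering the zeros of $s$ defines a finite \'etale cover $\tilde Q\to Q$, together with a morphism
\begin{equation}\label{eq:Q:to:stratum}
\tilde Q\to\Pc^k_h(\nu).
\end{equation}
The universal section $s$ is a section of $A\otimes\Oc_\Pb(1)$ on $\Pb\times_S\Xc$. By \eqref{eq:taut} and \eqref{eq:root}, the pullback of $\Lc$ to $\tilde Q$ is $\Oc_\Pb(-m)\otimes B^{-1}$. We denote by $\eta\in H^2(\Pb)$ the first Chern class of this last bundle. With this notation we have
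\begin{align}
m\,c_1\big(A\otimes\Oc_\Pb(1)\big)&=F:=kw-\eta-\sum_i a_i\sigma_i,\label{eq:F}\\
m\,c_1\big(A\otimes\omega_\pi\otimes\Oc_\Pb(1)\big)&=G:=(k+m)w-\eta-\sum_i(a_i+m)\sigma_i .\label{eq:G}
\end{align}
We also regard $F$ and $G$ as elements of the polynomial ring $H^*(\Xc_{h,r})[\eta]$, where $\eta$ is a variable of cohomological degree two.

\subsection{Relations coming from the discriminant}
We first show

\begin{Lemma}\label{lm:relation}
Let $f\in\Q[\eta,\psi_1,\dots,\psi_r]$ be homogeneous of degree $d$, with $1\leq d\leq j$. If $f$ vanishes in $H^{2d}(Q)$, then in the polynomial ring $H^*(\Mc_{h,r})[\eta]$ we have
\begin{equation}\label{eq:relation}
f=\sum_{i=1}^r(a_i\psi_i-\eta)\beta_i+\pi_*(FG\gamma)
\end{equation}
for some $\beta_i\in H^*(\Mc_{h,r})[\eta]$ and $\gamma\in H^*(\Xc_{h,r})[\eta]$ of cohomological degree $2d-2$.
\end{Lemma}
\begin{proof}
Let $H_i\subset\Pb$ be the locus $\{s(p_i)=0\}$. Since \eqref{eq:eval} is surjective, $H_i$ is a bundle of hyperplanes. Restricting \eqref{eq:F} to $\sigma_i$, we find $m[H_i]=a_i\psi_i-\eta$. Set $\Pb':=\Pb\setminus\bigcup_iH_i$.

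Let $\Xc^\circ$ be the complement of the sections in $\Xc_{|S^\circ}$. Let $T\subset\Pb\times_S\Xc^\circ$ be the set of pairs $([s],z)$ such that $s$ vanishes to order at least two at $z$. Again by \eqref{eq:eval}, $T$ is a projective subbundle of codimension two over $\Xc^\circ$. Let $T'\subset T$ be the preimage of $\Pb'$.

A section in $\Pb'$ does not vanish at the points $p_i$. Hence $T'$ is the whole zero locus of the first order jet of $s$ on $\Pb'\times_S\Xc$, and this jet vanishes transversally. The jet bundle is an extension of the two line bundles appearing in \eqref{eq:F} and \eqref{eq:G}, so $m^2[T']=FG$. Moreover, $T'\to\Pb'$ is proper with image $\Pb'\setminus Q$, and $\dim T'=\dim\Pb-1$.

The restriction maps
\[
H^*_\pure(\Pb\times_S\Xc)\to H^*_\pure(\Pb\times_S\Xc^\circ)\to H^*_\pure(T)\to H^*_\pure(T')
\]
are surjective: the outer ones are restrictions to open subsets, and for the middle one we use the projective bundle formula. By Lemma~\ref{lm:pure}, there is $\gamma\in H^{2d-2}_\pure(\Pb\times_S\Xc)$ such that $f-\pi_*(FG\gamma)$ vanishes on $\Pb'$. We now apply Lemma~\ref{lm:pure} to $\bigsqcup_iH_i\to\Pb$. Since $H^*(\Pb)\to H^*(H_i)$ is onto, we obtain \eqref{eq:relation} as an equality in $H^{2d}(\Pb)$, with $\beta_i\in H^{2d-2}(\Pb)$.

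It remains to descend this equality to $\Mc_{h,r}$. On the fibers of $\Pb$, the class $\eta$ is a non-zero multiple of the hyperplane class. We can therefore write $\beta_i$ and $\gamma$ as polynomials in $\eta$, with coefficients in the cohomology of $S^\circ$ and $\Xc_{|S^\circ}$ respectively. Both sides of \eqref{eq:relation} then have degree at most $d<\mathrm{rk}\,V$ in $\eta$, so the equality holds in the polynomial ring $H^*(S^\circ)[\eta]$. By Lemma~\ref{lm:bad}, the restrictions from $S$ to $S^\circ$ and from $\Xc$ to $\Xc_{|S^\circ}$ are isomorphisms on cohomology of degree at most $2j$. Thus \eqref{eq:relation} holds over $S$.

Finally, apply the trace of the finite \'etale map $S\to\Mc_{h,r}$, divided by its degree, to each coefficient. The trace commutes with $\pi_*$, and the coefficients of $f$, $F$, $G$ and $a_i\psi_i-\eta$ are pulled back from $\Mc_{h,r}$ or $\Xc_{h,r}$. The lemma follows from the projection formula.
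\end{proof}

Note that this argument requires no information on the cohomology of $S$. We next check that the right hand side of \eqref{eq:relation} imposes no condition on $R(\nu)$. Let $\Phi:\Lambda[\eta]\to R(\nu)$ be the ring homomorphism defined by $\Phi(\eta)=\eta$, $\Phi(\psi_i)=\psi_i$, and
\begin{equation}\label{eq:Phi}
\Phi(\kappa_t)=(\kappa_0+n)\Big(\frac{\eta}{k}\Big)^t-n\Big(\frac{\eta}{k+m}\Big)^t .
\end{equation}
Observe that \eqref{eq:Phi} is also valid for $t=0$.

\begin{Lemma}\label{lm:Phi}
Let $\gamma=\sigma_i$, or $\gamma=w^t$ with $t\geq0$. Expand $\pi_*(FG\gamma)$ as an element of $\Lambda[\eta]$ by means of \eqref{eq:sections}. Then $\Phi(\pi_*(FG\gamma))=0$.
\end{Lemma}
\begin{proof}
We compute modulo the elements $a_i\psi_i-\eta$, which lie in the kernel of $\Phi$. By \eqref{eq:sections} we have $F\sigma_i=(a_i\psi_i-\eta)\sigma_i\equiv0$. This settles the case $\gamma=\sigma_i$, and also gives
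\[
FG\equiv(kw-\eta)\big((k+m)w-\eta\big)+\eta\sum_ia_i\sigma_i .
\]
For $t\geq1$ it follows that
\[
\pi_*(FGw^t)\equiv k(k+m)\kappa_{t+1}-(2k+m)\eta\kappa_t+\eta^2\kappa_{t-1}.
\]
This is a linear recursion with characteristic roots $\eta/k$ and $\eta/(k+m)$, so it is satisfied by \eqref{eq:Phi}. For $t=0$, using $\sum_ia_i=k\kappa_0-mn$, we get
\[
\pi_*(FG)\equiv k(k+m)\kappa_1-(2k+m)\kappa_0\eta+(k\kappa_0-mn)\eta .
\]
The image of this element under $\Phi$ is
\[
\big((k+m)(\kappa_0+n)-kn-(k+m)\kappa_0-mn\big)\eta=0. \qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:block}}
\begin{proof}
Choose a connected component $\tilde Q_0$ of $\tilde Q$, and let $\Cc$ be the component of $\Pc^k_h(\nu)$ containing its image under \eqref{eq:Q:to:stratum}. Let $f\in\Q[\eta,\psi_1,\dots,\psi_r]$ be homogeneous of degree $d$, with $1\leq d\leq j$, and suppose that $f$ vanishes on $\Cc$. Then $f$ vanishes on $\tilde Q_0$. Since $\tilde Q_0\to Q$ is a finite covering, $f$ vanishes on $Q$, and Lemma~\ref{lm:relation} applies.

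We have $2d\leq2j\leq(2h-2)/3$. By Theorem~\ref{th:stable} and the observation following it, $\gamma$ is a $\Lambda[\eta]$-linear combination of the classes $\sigma_i$ and $w^t$, and \eqref{eq:relation} is an identity in $\Lambda[\eta]$. Lemma~\ref{lm:Phi} now gives $\Phi(f)=0$, that is, $f=0$ in $R(\nu)$.
\end{proof}

\section{Tautological classes on the boundary}\label{sec:boundary}

\subsection{A boundary divisor with two levels}\label{subsec:divisor}
Let $\mu=(m_1,\dots,m_N)$ be a signature of $k$-differentials in genus $g$. Define
\[
I:=\{i\ :\ m_i\leq-k\},\qquad J:=\{i\ :\ m_i>-k\}.
\]
The set $J$ is not empty, since $\sum_im_i>0$. Suppose we are given integers $h,h'\geq2$ and $n\geq1$ such that
\begin{equation}\label{eq:data}
g=h+h'+n\qquad\text{and}\qquad b:=k(2h-2)-n-\sum_{i\in I}m_i\geq0 .
\end{equation}
Then
\[
\nu^\top:=\big((m_i)_{i\in I},\,b,\,\underbrace{1,\dots,1}_n\big),\qquad
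\nu^\bot:=\big((m_i)_{i\in J},\,-b-2k,\,\underbrace{-1-2k,\dots,-1-2k}_n\big)
\]
are signatures in genus $h$ and $h'$ respectively. Write $\Pc^\top:=\Pc^k_h(\nu^\top)$ and $\Pc^\bot:=\Pc^k_{h'}(\nu^\bot)$. Identifying the last $n+1$ marked points of the two curves in order, we obtain a stable curve of genus $g$ with nodes $q_0,q_1,\dots,q_n$. This defines a gluing map
\[
\mathrm{gl}:\Pc^\top\times\Pc^\bot\to\ol\Mc_{g,N}.
\]
At each node the two orders add up to $-2k$. Let $\Gamma$ be the corresponding enhanced level graph. It has a top vertex of genus $h$, a bottom vertex of genus $h'$, and $n+1$ edges joining them.

We use the moduli space of projectivized multi-scale $k$-differentials, which is constructed in \cite{BCGGM-ms} for $k=1$ and in \cite{CMZ24} for $k\geq2$. It has the following properties.
\begin{itemize}
\item[(i)] It is a compact complex orbifold which contains $\Pc^k_g(\mu)$ as the complement of a normal crossing divisor, and it has a holomorphic map to $\ol\Mc_{g,N}$ extending the inclusion of $\Pc^k_g(\mu)$.
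\item[(ii)] Its boundary is stratified by enhanced level graphs. A graph with two levels and no horizontal edge defines a smooth stratum of codimension one, open in the boundary.
\item[(iii)] A point of such a stratum is a twisted $k$-differential satisfying the global residue condition, taken up to scaling on each level, together with a choice from a non-empty finite set. For $k=1$ this choice is an equivalence class of prong-matchings. For $k\geq2$ it also includes a canonical cover. Forgetting the choice is a proper \'etale map of orbifolds, not necessarily representable.
\end{itemize}

For the graph $\Gamma$, the global residue condition \cite[Def.~1.4]{BCGGM19} holds automatically. If $k\geq2$, the top differential has a simple zero, so it is not a $k$-th power and no condition is imposed. If $k=1$ and $I\neq\varnothing$, the top component contains a marked pole, and again no condition is imposed. If $k=1$ and $I=\varnothing$, the condition requires the residues of the bottom differential at $q_0,\dots,q_n$ to add up to zero. These are all of its poles, so this is the residue theorem.

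Let $D$ be the stratum of $\Gamma$, and $U:=\Pc^k_g(\mu)\cup D$. Then $U$ is a smooth orbifold in which $D$ is a smooth closed divisor. Let $D'\to D$ be the finite covering obtained by numbering the nodes compatibly with their orders. By (iii), there is a proper, surjective, \'etale map
\[
\rho:D'\to\Pc^\top\times\Pc^\bot
\]
such that the map $D'\to\ol\Mc_{g,N}$ is $\mathrm{gl}\circ\rho$.

Since $U$ is smooth, each of its connected components contains exactly one component of $\Pc^k_g(\mu)$. Thus a connected component $E$ of $D'$ determines a component $\Cc_E$ of $\Pc^k_g(\mu)$. The differentials in $\Cc_E$ are primitive. Indeed, the top differential has order one at $q_1$, so near $D$ the flat holonomy along the vanishing cycle of $q_1$ is a rotation of order $k$.

\subsection{The normal bundle}
Let $x,y\in H^2(\Pc^\top\times\Pc^\bot)$ be the pullbacks of the classes $\eta$ of $\Pc^\top$ and $\Pc^\bot$ respectively. Let $\Nc$ be the pullback to $D'$ of the normal bundle of $D$ in $U$. For $k=1$, a more precise form of the next lemma can be found in \cite{CMZ22}.

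\begin{Lemma}\label{lm:normal}
On each component of $D'$, the class $c_1(\Nc)$ is a non-zero multiple of $\rho^*(x-y)$.
\end{Lemma}
\begin{proof}
Near the node $q_1$, the family of stable curves over $U$ has a local equation $uv=\tau$, where the function $\tau$ vanishes exactly along $D$. Let $c\geq1$ be its order of vanishing, which is constant on each component of $D'$. The rule $du\otimes dv\mapsto\tau$ does not depend on the coordinates. It identifies the tensor product of the two cotangent lines at $q_1$ with $\Nc^{\otimes(-c)}$. The orders at the two branches are $1$ and $-1-2k$, so by \eqref{eq:eta:psi} these cotangent lines have classes $x/(k+1)$ and $-y/(k+1)$. Hence
\[
c_1(\Nc)=-\frac{\rho^*(x-y)}{c(k+1)}. \qedhere
\]
\end{proof}

\begin{Lemma}\label{lm:kunneth}
Let $\Cc^\top\subset\Pc^\top$ and $\Cc^\bot\subset\Pc^\bot$ be connected components, and let $d\geq 1$. If $x^d\neq0$ on $\Cc^\top$ and $y^d\neq0$ on $\Cc^\bot$, then $y^d$ is not divisible by $x-y$ in $H^*(\Cc^\top\times\Cc^\bot)$.
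\end{Lemma}
\begin{proof}
Choose linear forms $\phi$ on $H^{2d}(\Cc^\top)$ and $\phi'$ on $H^{2d}(\Cc^\bot)$ such that $\phi(x^d)=\phi'(y^d)=1$. Using the K\"unneth decomposition, define a linear form $\Theta$ on $H^{2d}(\Cc^\top\times\Cc^\bot)$ by
\[
\Theta(u\otimes v):=\phi(x^{d-s}u)\,\phi'(y^sv),\qquad u\in H^{2s}(\Cc^\top),\quad v\in H^{2d-2s}(\Cc^\bot),
\]
and by $\Theta=0$ on products of classes of odd degree. For $u\in H^{2s}(\Cc^\top)$ and $v\in H^{2d-2-2s}(\Cc^\bot)$ we have
\[
\Theta(xu\otimes v)=\phi(x^{d-s}u)\,\phi'(y^{s+1}v)=\Theta(u\otimes yv).
\]
Thus $\Theta$ vanishes on the multiples of $x-y$, whereas $\Theta(1\otimes y^d)=1$.
\end{proof}

We can now transfer non-vanishing from the two levels to the stratum.

\begin{Proposition}\label{prop:glue}
Let $\Cc^\top\subset\Pc^\top$ and $\Cc^\bot\subset\Pc^\bot$ be $j$-free components. For every connected component $E$ of $\rho^{-1}(\Cc^\top\times\Cc^\bot)$, the component $\Cc_E$ of $\Pc^k_g(\mu)$ is $j$-free.
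\end{Proposition}
\begin{proof}
Let $f$ be a homogeneous polynomial of degree $d$, with $1\leq d\leq j$, in the classes $\psi_1,\dots,\psi_N$. These classes are defined on $\ol\Mc_{g,N}$, hence on $U$. Suppose that $f$ vanishes on $\Cc_E$. By the Gysin sequence, on the component of $U$ containing $\Cc_E$ the class $f$ is a push-forward from $D$. Its pullback to $E$ is therefore divisible by $c_1(\Nc)$. By Lemma~\ref{lm:normal},
\[
\rho^*\mathrm{gl}^*f=\rho^*(x-y)\cdot\beta\qquad\text{for some }\beta\in H^{2d-2}(E).
\]
The map $E\to\Cc^\top\times\Cc^\bot$ is proper and \'etale, of non-zero degree. Pushing forward, we obtain
\begin{equation}\label{eq:divisible}
\mathrm{gl}^*f\in(x-y)\cdot H^{2d-2}(\Cc^\top\times\Cc^\bot).
\end{equation}
We distinguish two cases.
\begin{itemize}
\item[$\bullet$] No entry of $\mu$ equals $-k$. Then the same holds for $\nu^\top$ and $\nu^\bot$, so that $x^d\neq0$ and $y^d\neq0$. Fix $i\in J$. The part of degree $d$ of $R(\mu)$ is spanned by $f=\psi_i^d$, and $\mathrm{gl}^*f=y^d/(m_i+k)^d$. By Lemma~\ref{lm:kunneth}, \eqref{eq:divisible} is impossible.

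\item[$\bullet$] Some entry of $\mu$ equals $-k$. A non-zero element of degree $d$ of $R(\mu)$ is then a non-zero polynomial $f$ in the classes $\psi_i$ with $m_i=-k$. These points lie on the top component. Hence $x=0$ and $\mathrm{gl}^*f=f\otimes1$, which is non-zero because $\Cc^\top$ is $j$-free. A multiple of $y$ has no K\"unneth component in $H^{2d}(\Cc^\top)\otimes H^0(\Cc^\bot)$, so \eqref{eq:divisible} is again impossible.
\end{itemize}
In both cases $R(\mu)\to H^{2*}(\Cc_E)$ is injective in degree $d$.
\end{proof}

\subsection{Parity of the spin structure}
Assume now that $k=1$ and that all the $m_i$ are positive and even. Recall from \cite{KZ03} that the parity of a differential in $\Pc^1_g(\mu)$ is
\begin{equation}\label{eq:parity}
\sum_{i=1}^g\big(\ind(\alpha_i)+1\big)\big(\ind(\beta_i)+1\big)\mod2,
\end{equation}
where $\alpha_i,\beta_i$ are smooth simple closed curves avoiding the zeros and forming a symplectic basis, and $\ind$ is the winding number with respect to the horizontal direction. The next lemma is a case of a known property of nodes with an even number of prongs (see \cite{CSS21}). We include the short argument.

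\begin{Lemma}\label{lm:parity}
Let $\Cc^\top\subset\Pc^\top$ and $\Cc^\bot\subset\Pc^\bot$ be connected components. Then $\rho^{-1}(\Cc^\top\times\Cc^\bot)$ has components $E$ and $E'$ such that $\Cc_E$ and $\Cc_{E'}$ have opposite parities.
\end{Lemma}
\begin{proof}
Fix a twisted differential representing a point of $\Cc^\top\times\Cc^\bot$. The node $q_1$ has two prongs. Choose two prong-matchings which differ only at $q_1$, and let $X$ and $X'$ be flat surfaces obtained by smoothing the corresponding multi-scale differentials. Let $\alpha_1\subset X$ be the vanishing cycle of $q_1$. It is non-separating because $\Gamma$ has at least two edges, and $\ind(\alpha_1)=\pm2$. Up to a homotopy of the horizontal direction field, $X'$ is obtained from $X$ by cutting along $\alpha_1$ and gluing back after a half turn.

Complete $\alpha_1$ to a symplectic basis of simple closed curves such that $\beta_1$ crosses $\alpha_1$ once and the other curves are disjoint from $\alpha_1$. All these curves except $\beta_1$ are also curves on $X'$, with the same winding numbers. To close up $\beta_1$ on $X'$, we insert an arc running half way along $\alpha_1$. This changes $\ind(\beta_1)$ by $\pm1$. Therefore \eqref{eq:parity} changes by $\ind(\alpha_1)+1\equiv1\mod2$.
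\end{proof}

\section{Non-vanishing of tautological classes}\label{sec:proofs}
Let $j\geq1$ and $g\geq10j+12$. Define
\[
h:=\Big\lfloor\frac{g-4j-4}{2}\Big\rfloor,\qquad h':=3j+1,\qquad n:=g-h-h' .
\]
Then $h\geq3j+4$ and $n-h\in\{j+3,j+4\}$. In particular,
\begin{equation}\label{eq:numerics}
h\geq h'=3j+1\qquad\text{and}\qquad n\geq h+j+3\geq h'+j+3 .
\end{equation}
Moreover, for every $k\geq1$ and every signature $\mu$, the integer $b$ in \eqref{eq:data} satisfies
\[
b\geq2h-2-n\geq h-j-6\geq2j-2\geq0 .
\]
Thus the construction of \textsection\ref{subsec:divisor} applies to $(h,h',n)$.

\subsection{Proof of Theorem~\ref{th:general}}
\begin{proof}
The integers $1$ and $-1-2k$ are prime to $k$, and different from $0$ and $-k$. By \eqref{eq:numerics}, we can apply Proposition~\ref{prop:block} to $\nu^\top$ with $m=1$, and to $\nu^\bot$ with $m=-1-2k$. We obtain $j$-free components $\Cc^\top\subset\Pc^\top$ and $\Cc^\bot\subset\Pc^\bot$. Since $\rho$ is surjective, there is a component $E$ of $\rho^{-1}(\Cc^\top\times\Cc^\bot)$. The component $\Cc_E$ consists of primitive differentials, and it is $j$-free by Proposition~\ref{prop:glue}.

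The map $R(\mu)\to H^{2*}(\Cc_E)$ factors through the Chow ring and the cohomology ring of $\Pc^k_g(\mu)$. By \cite{Ch19}, the tautological ring is the image of $R(\mu)$ in either of them. The second assertion follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:abelian}}
\begin{proof}
Here $k=1$ and $R(\mu)=\Q[\eta]$. The class $\eta$ is pulled back from the stratum in which the zeros are not numbered, and each component of $\Pc^1_g(\mu)$ is a finite covering of a component of that stratum. Hence the vanishing of $\eta^j$ does not depend on the numbering, and we may use the classification of Kontsevich and Zorich \cite{KZ03}. For $g\geq4$, there is exactly one non-hyperelliptic component if some $m_i$ is odd. If all the $m_i$ are even, there are exactly two, and they are distinguished by their parity.

Let $\Cc^\top$ and $\Cc^\bot$ be as in the previous proof. For every component $E$ of $\rho^{-1}(\Cc^\top\times\Cc^\bot)$, Proposition~\ref{prop:glue} gives $\eta^j\neq0$ on $\Cc_E$. By Lemma~\ref{lm:vanishing}, $\Cc_E$ is not hyperelliptic. This proves the theorem when some $m_i$ is odd. When all the $m_i$ are even, Lemma~\ref{lm:parity} shows that both parities occur among the components $\Cc_E$, and the theorem follows in this case as well.
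\end{proof}

\subsection{Proof of Corollary~\ref{cor:divisors}}
\begin{proof}
(a) For $g\geq3$, the rational Picard group of $\Mc_g$ is generated by $\kappa_1$ \cite{Ha83}. The regular functions on $\Mc_g$ are constant, because the boundary of its Satake compactification has codimension at least two. Hence the class of a non-zero effective divisor is a non-zero multiple of $\kappa_1$.

Given $j$ such divisors, pull back their line bundles and their defining sections to $\Cc$. If the divisors had no common point in the image of $\Cc$, the direct sum of these line bundles would have a nowhere vanishing section, and its top Chern class would be zero. By Lemma~\ref{lm:vanishing}, this class is a non-zero multiple of $\eta^j$, which contradicts Theorem~\ref{th:abelian}.

(b) The orbifold $\Mc_{g,N}$ is the quotient of a contractible space by the mapping class group, so $\psi_1$ comes from the cohomology of this group. By \eqref{eq:eta:psi}, $\eta$ is therefore the image of a class in $H^2(\pi_1^{\mathrm{orb}}(\Cc))$. The first $j$ powers of this class are non-zero by Theorem~\ref{th:abelian}.
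\end{proof}

\end{document}
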